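\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\ca}{\mathcal}
\newcommand{\mk}{\mathfrak}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\wt}{\widetilde}
\newcommand{\mint}{\mathop{\times\hspace{-1.05em}\int}\nolimits}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\aug}{aug}

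\begin{document}
\title{Optimal exponents in the comparison of two $p$-unit constructions for real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a real quadratic field $K$, an inert prime $p$ and a conductor $f$, Chapdelaine and Dasgupta constructed two families $u_C$ and $u_D$ of elements of $K_p^\times$. Chapdelaine's comparison theorem states that $u_C^{\varphi(f)}$ lies in the group generated by the $u_D$, and that $u_D^{12}$ lies in the group generated by the $u_C$. We find the best exponents for every $f$. The exponent $\varphi(f)$ can be replaced by $1$, also for non-maximal orders. The second statement is incorrect unless $f$ divides $6$. For ideals prime to $f$, the least $e$ such that $u_D^{12e}$ always lies in the group generated by the $u_C$ is $f^2/\mathrm{rad}(f)$ divided by an explicit divisor of $12$. For squarefree $f$ we compute the quotient of the two groups, modulo roots of unity, for every $K$ and every odd $p$.
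\end{abstract}

\tableofcontents

\section{Introduction}

Fix a real quadratic field $K\subset\RR$, with discriminant $d_K$ and conjugation $\sigma$, and a prime $p$ that is inert in $K$. Write $K_p$ for the completion, $\OO_p$ for its ring of integers and $\bmu$ for its group of roots of unity. Let $N>1$ be a product of primes that split in $K$, and let $\mk n$ be an ideal with $\OO_K/\mk n\simeq\ZZ/N\ZZ$. Let $f\ge1$ be prime to $pNd_K$, and let $f_0$ be the product of the distinct primes dividing $f$. Finally, let $\OO$ be an order of $K$ of conductor prime to $pN$.

There are two analytic constructions of $p$-units from these data. The first uses periods of Eisenstein series. Darmon and Dasgupta \cite{DD} introduced it for ring class fields, and Chapdelaine \cite{Ch09} extended it to ray class fields. It gives elements $u_C(r,\tau)\in K_p^\times$, indexed by $r\in\ZZ/f\ZZ$ and by suitable $\tau\in K$ of order $\OO$. The second, due to Dasgupta \cite{Das}, uses Shintani zeta functions. As extended in \cite{Ch10}, it gives elements $u_D(\mk b)=u_D(\mk b,f\OO)\in K_p^\times$, indexed by invertible ideals $\mk b\subseteq\OO$. Both constructions depend on a \emph{good divisor} $\delta$, which encodes a choice of modular unit. We recall the definitions in Sections \ref{s:not} and \ref{s:inv}.

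The main theorem of \cite{Ch10} (Theorem 1.1 there) makes two assertions for $\OO=\OO_K$:
\begin{itemize}
\item[(A)] $u_C^{\varphi(f)}$ lies in the group generated by the $u_D$;
\item[(B)] $u_D^{12}$ lies in the group generated by the $u_C$.
\end{itemize}
Since then, Dasgupta and Kakde \cite{DK} have proved that for odd $p$ Dasgupta's formula gives the Brumer--Stark unit up to a root of unity. That root of unity is the subject of \cite{Hon}. The formula was identified with two cohomological formulas in \cite{DHS}, and other approaches to these units are given in \cite{DPV} and \cite{RX}. As far as we know, the relative position of the groups in (A) and (B) has not been studied since \cite{Ch10}.

We show that (A) holds with no exponent and that (B) is false in general, and we find the exponent that makes (B) true. In the following theorems $\delta$ is fixed and supported on the invertible classes modulo $f$. Other good divisors are treated in Proposition \ref{p:all}. Put
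\[
\ca C=\langle u_C(r,\tau)\rangle,\qquad \ca D=\big\langle u_D(\mk b)^{12h(\mk b)}\big\rangle,
\]
all the invariants being relative to $\OO$. Here $h(\mk b)$ is a unit index, defined in Section \ref{ss:uD}, which equals $1$ when $\mk b$ is prime to $f$. For the lower bounds we need $\delta$ to be \emph{nondegenerate} (Definition \ref{d:nondeg}); the standard divisor, which corresponds to Dasgupta's smoothing at one prime, always is. Define
\[
e(f)=\frac{f^2}{f_0\,\gamma(f)},\qquad
\gamma(f)=\begin{cases}
3&\text{if } f=3^k,\ k\ge1,\\
6&\text{if } f=2\cdot3^k,\ k\ge1,\\
4&\text{if } f=2^k,\ k\ge2,\\
\gcd(f,2)&\text{otherwise.}
\end{cases}
\]

\begin{Th}\label{t:main}
\begin{enumerate}
\item[(1)] For every order $\OO$, each $u_C(r,\tau)$ is a product of elements $u_D(\mk b)^{12}$.
\item[(2)] For every order $\OO$, one has $\ca D^{e(f)}\subseteq\ca C$.
\item[(3)] For every $f$ there are infinitely many $K$ with the following property. If $\OO=\OO_K$, the inert prime $p$ is odd and congruent to $1$ modulo $f$, $\delta$ is nondegenerate and $\mk b$ is prime to $f$, then $u_D(\mk b)^{12}$ has order exactly $e(f)$ modulo $\ca C\bmu$.
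\end{enumerate}
The relations in (1) and (2) involve no root of unity and are compatible with the Shimura reciprocity laws.
\end{Th}

Since $e(f)=1$ only for $f\mid6$, assertion (B) fails for every other $f$. It fails, for example, for $K=\QQ(\sqrt2)$, $f=11$, $p=67$ and $N=7$, even if $N$ and $\delta$ are allowed to vary in $u_C$. We check this in Remark \ref{r:ex}, where we also locate the gap in \cite{Ch10}.

The next two theorems concern a given field $K$. Let $G_f$ be the narrow ray class group of $K$ modulo $f$. We call a character of $G_f$ \emph{relevant} if it is odd at both real places and trivial on $p\OO_K$. Taking totally positive representatives gives a homomorphism $(\OO_K/f)^\times\to G_f$, $y\mapsto[y]$, along which we restrict characters.

\begin{Th}\label{t:sqfree}
Let $\OO=\OO_K$, let $p$ be odd, $\delta$ nondegenerate and $f$ squarefree. Then $\ca C\subseteq\ca D$ and
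\[
\ca D\bmu/\ca C\bmu\simeq\prod_{q\mid f}(\ZZ/q\ZZ)^{n_q/2},
\]
where $n_q$ is the number of relevant characters that are ramified at every prime above $q$ and nontrivial on $(\ZZ/q\ZZ)^\times$.
\end{Th}

\begin{Th}\label{t:field}
Let $f$ be odd, let $t$ be the order of $p$ modulo $f_0$, and put $w=\gcd(f,p^t-1)$.
\begin{enumerate}
\item[(1)] For every order $\OO$, one has $\ca D^{fw/f_0}\subseteq\ca C$.
\item[(2)] Let $\OO=\OO_K$, let $p$ be odd and $\delta$ nondegenerate. Suppose that $\gcd(t,f/f_0)=1$, and that some relevant character of conductor $f_0$ restricts to a primitive character of $(\ZZ/f_0\ZZ)^\times$. Then, for every $\mk b$ prime to $f$, the order of $u_D(\mk b)^{12}$ modulo $\ca C\bmu$ is exactly $fw/f_0$.
\end{enumerate}
The two suppositions in (2) hold for every $K$ if $f>1$, $\gcd(f,6)=1$ and $p^2\equiv1\pmod{f_0}$.
\end{Th}

Thus, when $\gcd(f,6)=1$, the exponent $e(f)=f^2/f_0$ is attained over every $K$. For $f$ not squarefree we do not determine the full structure of $\ca D\bmu/\ca C\bmu$.

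Let us describe the method. We show that $u_D$ and $u_C$ are the values of a single homomorphism on the points and on the affine lines of the planes $\mk a/f\mk a\simeq(\ZZ/f\ZZ)^2$. Cutting a line into points gives Theorem \ref{t:main}(1), which refines the product formula of \cite[Theorem 10.1]{Ch10}. In the other direction one has to invert a finite Radon transform over $\ZZ$. The inversion formula is a norm relation for $(\ZZ/f\ZZ)^2$, and optimal norm relations for abelian groups were classified in \cite{BFHP}. This does not settle our question, because the $p$-units satisfy further relations which might kill the cokernel of the Radon transform. They do kill part of it, which explains the factors $\gamma(f)$ and $w$. To see what survives, we use \cite{DK} and the nonvanishing of $L(\chi,0)$ to turn a multiplicative relation into an identity in a group ring, and we study that identity with character sums. Jacobi sums were used in a similar way for incidence matrices in \cite{CSX}.

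\section{Notation, good divisors and test functions}\label{s:not}

Let $E$ be the group of totally positive units of $\OO$, and $E_f$ the subgroup of those congruent to $1$ modulo $f\OO$. The letters $\mk a$ and $\mk b$ denote invertible $\OO$-ideals prime to $pN$, with $\mk b$ integral. For $d\mid N$, let $\mk n_d$ be the divisor of $\mk n$ of norm $d$.

A \emph{smoothing} is a function on $\OO_K/\mk n=\ZZ/N\ZZ$ of the form $\kappa=\sum_{d\mid N}m_d\one_{\mk n_d}$, with $m_d\in\ZZ$ and $\sum m_d/d=0$. The last condition says that $\kappa$ has mean zero. We evaluate $\kappa$ on any element that is integral at the primes dividing $N$.

\begin{Def}[{\cite[Definition 5.1]{Ch10}}]
A \emph{good divisor} is a formal sum $\delta=\sum n(d,j)[d,j]$, over $d\mid N$ and $j\in\ZZ/f\ZZ$, with integer coefficients satisfying $\sum_d n(d,j)d=0$ and $n(d,pj)=n(d,j)$. It is \emph{supported on units} if $n(d,j)=0$ whenever $j$ is not invertible.
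\end{Def}

Giving $\delta$ is the same as giving the smoothings $\kappa_j=\sum_d n(d,j)\one_{\mk n_{N/d}}$, subject to $\kappa_{pj}=\kappa_j$.

\begin{Def}\label{d:nondeg}
For $\delta$ supported on units, put $\theta_\delta=\sum n(d,j)[j][\mk n_{N/d}]^{-1}\in\ZZ[G_f]$. We call $\delta$ \emph{nondegenerate} if $\chi(\theta_\delta)\ne0$ for every relevant $\chi$.
\end{Def}

When $N=l$ is prime, the \emph{standard divisor} is $\sum_{j\in\langle p\rangle}([l,j]-l[1,j])$. For it, $\chi(\theta_\delta)$ is a positive multiple of $1-l\chi(\mk n)^{-1}$, so it is nondegenerate.

Let $\Ad$ be the ring of finite ad\`eles of $K$ away from $p$. Let $L\subset K$ be a lattice that agrees with $\OO_K$ at the primes dividing $pN$, and let $x\in K$ be integral at these primes. We write $\one_{x+L}$ for the indicator function of the closure of $x+L$ in $\Ad$. On $K\cap\OO_p$ it is the usual indicator function. A \emph{test function} is a $\ZZ$-linear combination of products $\kappa\cdot\one_{x+L}$ with $\kappa$ a smoothing. It is \emph{$p$-invariant} if $\Phi(pz)=\Phi(z)$.

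A \emph{line} in a free $\ZZ/n\ZZ$-module of rank two is a fibre $\{\lambda=r\}$ of a surjective linear form $\lambda$. Functions on $\mk a/f\mk a$ are viewed as functions on $\Ad$.

\section{Shintani measures on $\OO_p$}

The material of this section is close to \cite{Shi}, \cite{Das} and \cite{CDG}. We give proofs because we need arbitrary lattices and smoothings.

Call $v\in K$ \emph{good} if it is integral at the primes dividing $N$ and a unit at those dividing $\mk n$. Consider open cones and rays in $K\otimes\RR$ spanned by good vectors that lie in one open half-plane $\{t>0\}$, where $t$ is a linear form. A \emph{chain} is a $\ZZ$-linear combination of indicator functions of such two-dimensional cones and of halves of indicator functions of such rays. For a test function $\Phi$, a chain $c$ and a compact open set $X\subseteq\OO_p$, put
\begin{equation}\label{e:nu}
\nu(\Phi,c)(X)=12\lim_{x\to0^+}\sum_{z\in K\cap X}c(z)\Phi(z)e^{-xt(z)}.
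\end{equation}

Let $[v_1,v_2]$ be the chain equal to $\pm1$ inside the cone spanned by $v_1,v_2$, to $\pm\frac12$ on its two open edges, and to $0$ elsewhere. The sign is the orientation of $(v_1,v_2)$, normalized so that $[1,\varepsilon]\ge0$ for totally positive units $\varepsilon>1$. We set $[v_1,v_2]=0$ if the two vectors span the same ray. Put $\wt B_1(x)=\{x\}-\frac12$ for $x\notin\ZZ$, and $\wt B_1(x)=0$ for $x\in\ZZ$.

\begin{Lemma}\label{l:meas}
\begin{enumerate}
\item[(1)] The limit \eqref{e:nu} exists, is independent of $t$, and is an integer.
\item[(2)] If the spanning vectors lie in one open quadrant, it equals $12$ times the value at $s=0$ of $\sum_{z\in K\cap X}c(z)\Phi(z)|\Nm z|^{-s}$.
\item[(3)] Suppose that $c=[v_1,v_2]$ is positively oriented and $0\notin X$. Let $w_i$ be a positive multiple of $v_i$ that is a period of $\Phi\one_X$. Then
\[
\nu(\Phi,c)(X)=12\sum_z\Phi(z)\wt B_1(t_1)\wt B_1(t_2),
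\]
where $z=t_1w_1+t_2w_2$ runs over $K\cap X$ modulo $\ZZ w_1+\ZZ w_2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We may take $\Phi=\kappa\phi$ with $\phi=\one_{x+L}$. After multiplying $v_1,v_2$ by integers prime to $N$, we may assume that they are periods of $\phi\one_X$. Let $a_1,a_2\in(\ZZ/N\ZZ)^\times$ be their classes modulo $\mk n$, and let $R$ be translation by $1$ on the space of mean zero functions on $\ZZ/N\ZZ$. The sum of $\Phi(z)e^{-t(z)}$ over the points of $K\cap X$ in the open cone is
\[
F(t)=\sum_z\phi(z)e^{-t(z)}\Big[(1-e^{-t(v_1)}R^{a_1})^{-1}(1-e^{-t(v_2)}R^{a_2})^{-1}\kappa\Big](z),
\]
a finite sum over a half-open parallelogram. For a ray there is one factor instead of two. The operator $1-R^{a_i}$ is invertible, with inverse in $\ZZ[R](1-R)^{-1}$. Hence $F$ is holomorphic at $t=0$, and it remains to show that $12(1-R)^{-2}\kappa$ and $2(1-R)^{-1}\kappa$ are integer valued. With $B_2(x)=x^2-x+\frac16$, put
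\[
g(z)=\sum_d m_d\,\frac d2\,B_2(\{z/d\}).
\]
The function $\frac d2B_2(\{z/d\})$ has mean $\frac1{12d}$ and second difference $\frac1d-\one_{d\mid z}$, and it is congruent to $\frac{z^2}{2d}-\frac z2+\frac d{12}$ modulo $\ZZ$. Since $\sum m_d/d=0$, we get $(1-R)^{-2}\kappa=-R^{-1}g$ and $g(z)\equiv\sum m_d(\frac d{12}-\frac z2)\pmod\ZZ$. Both integrality claims follow.

(2) Take $t(z)=y_1|z|+y_2|z^\sigma|$. The Dirichlet series times $\Gamma(s)^2$ is $\int_0^\infty\!\int_0^\infty F\cdot(y_1y_2)^{s-1}dy_1dy_2$. As $F$ is smooth on the closed quadrant, with rapidly decreasing derivatives, integration by parts gives the value $F(0)$ at $s=0$.

(3) The generating series is $\sum_z\Phi(z)b(t_1,t(w_1))b(t_2,t(w_2))$. Here $b(x,T)$ is the sum of $e^{-mT}$ over $m\in x+\ZZ$, $m\ge0$, with $m=0$ given weight $\frac12$. One has $b(x,T)=T^{-1}-\wt B_1(x)+O(T)$. The terms involving $T^{-1}$ cancel, because $\Phi\one_X$ has mean zero along every line parallel to $v_1$ or to $v_2$.
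\end{proof}

Now let $\Phi$ be $p$-invariant, and write $\nu=\nu(\Phi,c)$. Then $\nu(p\OO_p)=\nu(\OO_p)$, so $\nu(\OO_p^\times)=0$. Using the multiplicative integral, that is, the limit of Riemann products, we put
\[
U(\Phi,c)=p^{\nu(\OO_p)}\mint_{\OO_p^\times}z\,d\nu(z)\in K_p^\times.
\]
This is a homomorphism in each variable. For $\alpha\in K^\times$ prime to $pN$, put $(\alpha c)(z)=c(z/\alpha)$. Since $\OO_p^\times$ has mass zero, a change of variables gives
\begin{equation}\label{e:dil}
U(\Phi,\alpha c)=U(\Phi(\alpha\,\cdot),c).
\end{equation}

\begin{Lemma}\label{l:U}
Let $\varepsilon>1$ be a totally positive unit of $\OO_K$, and let $\Phi$ be invariant under $p$ and under $\Gamma=\langle\varepsilon\rangle$. Put $U(\Phi,\Gamma)=U(\Phi,[1,\varepsilon])$.
\begin{enumerate}
\item[(1)] $U(\Phi,[v,\varepsilon v])=U(\Phi,\Gamma)$ for every good $v$. The value is also unchanged if one edge of the cone is given weight $1$ and the other weight $0$.
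\item[(2)] $U(\Phi(\alpha\,\cdot),\Gamma)=U(\Phi,\Gamma)^{\sign\Nm\alpha}$ for $\alpha\in K^\times$ prime to $pN$.
\item[(3)] If $\Gamma'\supseteq\Gamma$ is a group of totally positive units, then $U(\Phi,\Gamma)=U\big(\sum_{\eta\in\Gamma'/\Gamma}\Phi(\eta\,\cdot),\Gamma'\big)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{e:dil}, $U(\Phi,\varepsilon c-c)=1$ for every chain $c$. Taking for $c$ half of a ray gives the second claim of (1). In an open half-plane one has $[v_1,v_2]+[v_2,v_3]=[v_1,v_3]$. So if $v$ and $v'$ have the same sign at some real place, then
\[
[v',\varepsilon v']-[v,\varepsilon v]=\varepsilon[v,v']-[v,v'].
\]
Any good vector is joined to $1$ by at most two such steps, which proves (1). Part (2) follows from \eqref{e:dil} and $\alpha[1,\varepsilon]=\sign(\Nm\alpha)[\alpha,\varepsilon\alpha]$. For (3), use $[1,\eta^h]=\sum_{0\le i<h}\eta^i[1,\eta]$.
\end{proof}

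For results like (2) over general totally real fields, see \cite[Proposition 6.3]{DS} and \cite[Section 3]{Hon}.

\section{The $p$-adic invariants $u_C$ and $u_D$}\label{s:inv}

In this section $\delta$ is any good divisor.

\subsection{The invariant $u_C$}

Let $H^\OO$ be the set of $\tau\in K$ with $\tau>\tau^\sigma$ such that $\mk a_\tau=\frac1N\ZZ+\ZZ\tau$ has multiplier ring $\OO$ and $(\mk n\cap\OO)\mk a_\tau=\ZZ+\ZZ\tau$. This is the set $H^\OO(\mk N)$ of \cite{Ch10}, for $\mk N=\mk n^\sigma$. Since $p$ is inert, $\mk a_\tau\otimes\ZZ_p=\OO_p$. Thus $(x,y)\mapsto x-y\tau$ identifies $\XX=\ZZ_p^2\setminus p\ZZ_p^2$ with $\OO_p^\times$.

Choose $\left(\begin{smallmatrix}a&b\\c&a'\end{smallmatrix}\right)\in\Gamma_1(f)$ fixing $\tau$, with $\varepsilon=c\tau+a'>1$ as small as possible. Then $\varepsilon\in E$, $\varepsilon^{-1}=a-c\tau$, and $c$ is a positive multiple of $fN$. For $r\in\ZZ/f\ZZ$, the measure $\wt\mu_r$ of \cite[Definition 8.1]{Ch10} gives the ball $(u,v)+p^i\ZZ_p^2\subseteq\XX$ the mass
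\begin{equation}\label{e:ded}
-12\sum_{d,j}n(d,j)\sum_{h=1}^{c/fd}\wt B_1\Big(\frac{afd}{c}\,y_h-\frac{dfu}{p^i}\Big)\wt B_1\Big(\frac{fd}{c}\,y_h\Big),\qquad y_h=h+\frac v{p^i}+\frac{rj}f.
\end{equation}
Put
\[
\zeta^*(s)=\sum_{d,j}n(d,j)\sum_z\sign(\Nm z)\,|\Nm z|^{-s},
\]
where $z=x-y\tau\ne0$ runs, modulo $\langle\varepsilon\rangle$, over the elements with $x\in\frac1d\ZZ$, $y\in\ZZ$ and $y\equiv rj\pmod f$. Then
\[
u_C(r,\tau)=p^{3\zeta^*(0)}\mint_\XX(x-y\tau)\,d\wt\mu_r(x,y).
\]

This is \cite[Definition 9.1]{Ch10}. There $\zeta^*$ is written in terms of $\tau^*=-1/(fN\tau)$, and we have multiplied the lattices by $\tau$. The two values at $0$ agree when $\Nm\tau>0$, that is, when $\tau\mapsto\tau^*$ preserves orientation, as is assumed there. One can arrange this by adding an integer to $\tau$.

\subsection{The invariant $u_D$}\label{ss:uD}

Put $\Gamma_{\mk b}=E\cap(1+f\mk b^{-1})$ and $h(\mk b)=[\Gamma_{\mk b}:E_f]$. By Lemmas \ref{l:meas}(2) and \ref{l:U}(1), the invariant of \cite[Section 9.2]{Ch10} is given by
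\begin{equation}\label{e:uD}
u_D(\mk b)^{12}=U\Big(\sum_j\kappa_j\one_{j+f\mk b^{-1}},\ \Gamma_{\mk b}\Big).
\end{equation}
We only use twelfth powers, for which the measure is integral for every $N$. If one integrates over a fundamental domain for $E_f$ instead of $\Gamma_{\mk b}$, one obtains the generator $u_D(\mk b)^{12h(\mk b)}$ of $\ca D$.

In \cite{Ch10} the $j$-th coset is written $1+f(j\mk b)^{-1}$. We use its dilate by $j$. This has the same zeta values at $0$, does not depend on the integer representing $j$, and is the normalization that agrees with Dasgupta's original formula (Appendix \ref{s:app}). There is no difference when $\delta$ is supported on $j=1$, as is the case for the standard divisor when $p\equiv1\pmod f$.

\subsection{Points and lines}

Every point of $\mk a/f\mk a$ has a totally positive representative $x$ prime to $pN$. Its stabilizer in $E$ is $\Gamma_x:=\Gamma_{x\mk a^{-1}}$, and Lemma \ref{l:U}(2) gives
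\begin{equation}\label{e:point}
U\Big(\sum_j\kappa_j\one_{jx+f\mk a},\ \Gamma_x\Big)=u_D(x\mk a^{-1})^{12}.
\end{equation}
For a surjective linear form $\lambda:\mk a/f\mk a\to\ZZ/f\ZZ$, let $\Gamma_\lambda$ be its stabilizer in $E$. The next proposition is a form of \cite[Proposition 9.3]{Ch10} without the exponent that occurs there.

\begin{Prop}\label{p:line}
Let $\tau\in H^\OO$. Choose $\beta\gg0$ such that $\mk a=\beta\mk a_\tau$ is prime to $pN$, and put $\lambda(\beta(x-y\tau))=y\bmod f$. Then
\begin{equation}\label{e:line}
u_C(r,\tau)=U\Big(\sum_j\kappa_j\one_{\{\lambda=jr\}},\ \Gamma_\lambda\Big).
\end{equation}
Every pair $(\mk a,\lambda)$ with $\lambda$ surjective arises in this way. If $\OO=\OO_K$, then $\Gamma_\lambda=E_f$.
\end{Prop}

\begin{proof}
A unit with matrix $\left(\begin{smallmatrix}a&b\\c&a'\end{smallmatrix}\right)$ changes the coordinate $y$ into $ay-cx$. So it fixes $\lambda$ exactly when the matrix lies in $\Gamma_1(f)$, and $\Gamma_\lambda=\langle\varepsilon\rangle$. Let $\Phi$ be the test function in \eqref{e:line}. The condition $x\in\frac1d\ZZ$ means that $\beta(x-y\tau)$ is divisible by $\mk n_{N/d}$. Hence $\Phi(\beta(x-y\tau))$ is the sum of the $n(d,j)$ for which $x\in\frac1d\ZZ$ and $y\equiv rj\pmod f$.

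Fix $d$, $j$ and a ball as in \eqref{e:ded}. Consider the points $z=x-y\tau$ with
\[
x\in\tfrac1d\ZZ,\qquad y\equiv p^irj\pmod f,\qquad (x,y)\equiv(fu,fv)\pmod{p^i}.
\]
They are given by $x\in fu+\frac{p^i}d\ZZ$ and $y=fp^iy_h$ with $h\in\ZZ$. This set has the periods $w_1=p^i/d$ and $w_2=p^i\varepsilon^{-1}/d$, and modulo these there is one point for each $h$ modulo $c/fd$. Writing $z=t_1w_1+t_2w_2$, we find
\[
t_2=\frac{fd}c\,y_h,\qquad t_1\equiv\frac{dfu}{p^i}-at_2\pmod\ZZ.
\]
So the term $(d,j)$ of \eqref{e:ded} is $12\,n(d,j)\sum\wt B_1(t_1)\wt B_1(t_2)$. By the distribution relation for $\wt B_1$, this sum is unchanged if $w_1,w_2$ are replaced by multiples. Since $n(d,p^ij)=n(d,j)$, Lemma \ref{l:meas}(3) shows that $\wt\mu_r$ corresponds to $\nu(\Phi,[\varepsilon^{-1}v_0,v_0])$ under $(x,y)\mapsto f\beta(x-y\tau)$, where $v_0=\beta/N$. The vector $v_0$ is good, and $f\beta$ is a $p$-adic unit. As the total mass is zero, Lemma \ref{l:U}(1) shows that the two sides of \eqref{e:line} have the same unit part.

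By Lemma \ref{l:meas}(2), the quadrant containing a good vector $v_1$ contributes $\frac1{12}\nu(\Phi,[v_1,\varepsilon v_1])(\OO_p)$ to $\zeta^*(0)$. By Lemma \ref{l:U}(1), all four contributions equal $\frac1{12}\ord_pU(\Phi,\Gamma_\lambda)$. This proves \eqref{e:line}.

Now let $(\mk a,\lambda)$ be given. Since $SL_2(\ZZ)\to SL_2(\ZZ/fN\ZZ)$ is onto, $\mk a$ has a basis $e_1,e_2$ with $e_2$ divisible by $\mk n$, $\lambda(e_1)=0$, $\lambda(e_2)=-1$ and $e_2e_1^\sigma>e_2^\sigma e_1$. Take $z_0\in\mk a$ totally positive and not proportional to $e_1$. A transvection $z\mapsto z+M\det(z,z_0)z_0$, for a suitable large $M\in fN\ZZ$, preserves these conditions and makes $e_1\gg0$. Take $\beta=Ne_1$ and $\tau=e_2/\beta$.

Finally let $\OO=\OO_K$, $\eta\in\Gamma_\lambda$ and $q^k\,\|\,f$. As $\eta$ has determinant $1$, the element $\eta-1$ acts on $\mk a/q^k\mk a$ by a matrix $\left(\begin{smallmatrix}0&b\\0&0\end{smallmatrix}\right)$. If $q^i\,\|\,b$ with $i<k$, then $(\eta-1)/q^i$ is a nonzero nilpotent element of $\OO_K/q$. This is impossible because $q\nmid d_K$.
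\end{proof}

An id\`ele $a\in\Ad^\times$ that is a unit at the primes dividing $N$ acts on test functions by $\Phi\mapsto\Phi(a\,\cdot)$. It replaces $\mk a$ by $a^{-1}\mk a$, sends points to points and lines to lines, and preserves stabilizers. This is the action that appears in the Shimura reciprocity laws. For instance, if $\OO=\OO_K$ and $a$ generates an integral ideal $\mk c$ and is $1$ at the primes dividing $f$, it sends $u_D(\mk b)$ to $u_D(\mk{bc})$. Every relation in the next section comes from a linear relation between test functions together with Lemma \ref{l:U}, so it is compatible with this action.

\section{Norm formulas}\label{s:norm}

From now on, except in Proposition \ref{p:all} and Remark \ref{r:ex}, $\delta$ is supported on units. For $\psi:\mk a/f\mk a\to\ZZ$ and $j$ invertible, put $j_*\psi(z)=\psi(j^{-1}z)$ and
\[
V(\psi)=U\Big(\sum_j\kappa_j\cdot j_*\psi,\ E_f\Big).
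\]
The operator $j_*$ is dilation by a lift of $j$ to $\widehat\ZZ^\times$. So $V(\psi)$ depends only on $\psi$ as a function on $\Ad$, and $V$ extends additively to sums of such functions for different $\mk a$. By \eqref{e:point}, \eqref{e:line} and Lemma \ref{l:U}(3),
\begin{equation}\label{e:V}
V(\one_{x+f\mk a})=u_D(x\mk a^{-1})^{12h(x\mk a^{-1})},\qquad V(\one_{\{\lambda=r\}})=u_C(r,\tau)^{[\Gamma_\lambda:E_f]}.
\end{equation}
Thus the image of $V$ is $\ca D$. Let $\ca L$ be the group generated by the indicator functions of all lines in all the planes $\mk a/f\mk a$. Then $V(\ca L)\subseteq\ca C$, with equality if $\OO=\OO_K$.

\subsection{From points to lines}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
Split the line $\{\lambda=r\}$ into orbits under $\Gamma_\lambda$, and let $x$ run over representatives. For invertible $j$, the points $jx$ represent the orbits on $\{\lambda=jr\}$. By Lemma \ref{l:U}(3), the orbit of $x$ contributes $U(\sum_j\kappa_j\one_{jx+f\mk a},\Gamma_x\cap\Gamma_\lambda)$ to \eqref{e:line}. Using the lemma once more, together with \eqref{e:point}, we get
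\[
u_C(r,\tau)=\prod_xu_D(x\mk a^{-1})^{12[\Gamma_x:\Gamma_x\cap\Gamma_\lambda]}.\qedhere
\]
\end{proof}

\subsection{From lines to points}

Let $q$ be a prime, $A=(\ZZ/q^k\ZZ)^2$ and $x\in A$. For $0\le j\le k$, a \emph{strip of level $j$} is the preimage of a line of $A/q^jA$. It is a disjoint union of lines of $A$. Let $S_j$ be the sum of the indicator functions of the strips of level $j$ through $x$, so that $S_0=1$. Let $b_j$ be the indicator function of $x+q^jA$.

\begin{Lemma}[cf.\ \cite{BFHP}]\label{l:inv}
One has $qb_1=S_1-S_0$ and, for $1\le c\le k$,
\begin{equation}\label{e:inv}
q^{2k-1}b_k=q^{2c-1}b_c+\sum_{j=c+1}^kq^{j-1}(S_j-S_{j-1}).
\end{equation}
\end{Lemma}

\begin{proof}
Let $j\ge1$. Counting points of $\mathbb P^1(\ZZ/q^j\ZZ)$, we find $S_j(z)=q^i$ if $z-x\in q^iA\setminus q^{i+1}A$ with $i<j$, and $S_j(z)=q^j+q^{j-1}$ if $z-x\in q^jA$. This gives the first formula, and $S_j-S_{j-1}=q^jb_j-q^{j-2}b_{j-1}$ for $j\ge2$. So the sum in \eqref{e:inv} telescopes.
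\end{proof}

Fix $\mk a$. For $q^k\,\|\,f$, let $\ca L_q$ be the group of functions on $\mk a\otimes\ZZ_q$ generated by the lines of the planes $q^i\mk a/q^{k+i}\mk a$, $i\ge0$. By the Chinese remainder theorem, a product over $q\mid f$ of elements of $\ca L_q$ lies in $\ca L$. The function $\one_{x+f\mk a}$ is the product of its local factors $b_k$, which we treat separately.

If $x\in q^k\mk a$, then $b_k\in\ca L_q$. Otherwise $x+q^k\mk a$ is a union of points of order $q^k$ in $q^i\mk a/q^{k+i}\mk a$, for some $i<k$. So in the next two proofs we may assume that $x$ has order $q^k$ in $A=\mk a/q^k\mk a$.

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
Lemma \ref{l:inv} with $c=1$ gives
\[
q^{2k-2}b_k\equiv b_1,\qquad qb_1\equiv0\pmod{\ca L_q}.
\]
For $q=2$ we even have $b_1=\one_{\ZZ x+2\mk a}-\one_{2\mk a}\in\ca L_2$. This proves the claim when $\gamma(f)=\gcd(f,2)$.

Write $\psi^-(z)=\psi(-z)$. By Lemma \ref{l:U}(2), $V(\psi^--\psi)=1$. Suppose that $f=3^k$ or $2\cdot3^k$. At $q=3$ we have $b_1+b_1^-=\one_{\ZZ x+3\mk a}-\one_{3\mk a}\in\ca L_3$, so
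\[
3^{2k-2}b_k\equiv b_1\equiv b_1^--b_1\pmod{\ca L_3}.
\]
The local factor at $2$, if there is one, is an even function in $\ca L_2$. So the exponent $3^{2k-2}$ suffices.

Suppose that $f=2^k$ with $k\ge2$. We have $b_2+b_2^-=\one_{\ZZ x+4\mk a}-\one_{2\ZZ x+4\mk a}\in\ca L_2$. Dividing \eqref{e:inv} with $c=2$ by $4$ gives $2^{2k-3}b_k\equiv2b_2\equiv b_2-b_2^-\pmod{\ca L_2}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:field}(1)]
Since $f$ is odd, $p^t$ generates the group $B$ of classes modulo $f$ that are congruent to $1$ modulo $w$. The $\kappa_j$ are constant on cosets of $B$, so $V(\psi)$ depends only on $\sum_{a\in B}a_*\psi$. This operator is a product of local operators $T=\sum a_*$, where $a$ runs over $1+q^m\ZZ$ modulo $q^k$ and $q^m\,\|\,w$. It is enough to prove that $q^{k+m-1}Tb_k\in T\ca L_q$.

Exactly one strip $Y_j$ of level $j$ contains both $x$ and $0$, and $Y_{j-1}\setminus Y_j$ is a union of strips of level $j$. Hence $S_j-S_{j-1}$ is a $\ZZ$-linear combination of strips $Y=\{\lambda\equiv r\bmod q^j\}$ that miss $0$. For such a strip, $q^i\,\|\,r$ with $i<j$. The group $1+q^{\max(m,j-i)}\ZZ$ permutes the lines $\{\lambda=r'\}$ contained in $Y$, in orbits of size $q^{\max(0,\,k-\max(m+i,j))}$. Lines in one orbit have the same image under $T$. Since $\max(m+i,j)\le m+j-1$, we get $q^{j-1}T\one_Y\in q^{k-m}T\ca L_q$. Lemma \ref{l:inv} now gives $q^{2k-1}Tb_k\in q^{k-m}T\ca L_q$, and we divide by $q^{k-m}$.
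\end{proof}

\subsection{Arbitrary good divisors}

Multiplication by a non-invertible $j$ does not send lines to lines. For general good divisors we therefore let the divisor vary.

\begin{Prop}\label{p:all}
Let $\OO=\OO_K$ and let $\delta$ be any good divisor. Then $u_{C,\delta}(r,\tau)$ is a product of elements $u_{D,\delta'}^{12}$, and $u_{D,\delta}(\mk b)^{12h(\mk b)f^2/f_0}$ is a product of elements $u_{C,\delta'}$, where $\delta'$ runs over good divisors.
\end{Prop}

\begin{proof}
Here $\Gamma_\lambda=E_f$. Split the test function in \eqref{e:line} according to the orbits of $\langle p\rangle$ on $\mk a/f\mk a$. Each orbit is $\{jx_0:j\in\langle p\rangle g\}$, for some $g\in\ZZ/f\ZZ$ and some $x_0$ of order $f$. The corresponding part is the test function \eqref{e:point} of $x_0$ for a good divisor supported on $\langle p\rangle g$. This proves the first claim.

Let $\mk a=\mk b^{-1}$. Lemma \ref{l:inv} with $x=0$ writes $(f^2/f_0)\one_{f\mk a}$ as a $\ZZ$-linear combination of the sets $\{\lambda\equiv0\bmod g\}$, with $\lambda$ surjective and $g\mid f$. So $f^2/f_0$ times the test function in \eqref{e:uD} is a combination of functions
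\[
\sum_j\kappa_j\one_{\{\lambda\equiv j\lambda(1)\bmod g\}}=\sum_{j'}\kappa'_{j'}\one_{\{\lambda=j'\}},\qquad \kappa'_{j'}=\sum_{j\lambda(1)\equiv j'\bmod g}\kappa_j.
\]
The $\kappa'_{j'}$ define a good divisor, and we apply \eqref{e:line} with $r=1$.
\end{proof}

\section{Optimality of the exponents}\label{s:opt}

In this section $\OO=\OO_K$, the prime $p$ is odd, and $\delta$ is nondegenerate.

\subsection{Multiplicative relations}

Let $M$ be the largest abelian extension of $K$ inside $K_p$. Let $\ca U\subset M^\times$ be the group of strong $p$-units, that is, of elements of absolute value $1$ at every finite or infinite place not above $p$. For $a\in\Ad^\times$, let $\sigma_a\in\mathrm{Gal}(M/K)$ be the Artin symbol, with uniformizers going to arithmetic Frobenius elements. The following consequence of \cite{DK} is proved in Appendix \ref{s:app}.

\begin{Prop}\label{p:alg}
Let $\Phi$ and $\Gamma$ be as in Lemma \ref{l:U}. The image of $U(\Phi,\Gamma)$ in $K_p^\times\otimes\QQ$ lies in $\ca U\otimes\QQ$. In this group, $\sigma_aU(\Phi,\Gamma)=U(\Phi(a\,\cdot),\Gamma)$ for every $a$ that is a unit at the primes dividing $N$.
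\end{Prop}

Let $C\subseteq D$ be the images of $\ca C\subseteq\ca D$ in $K_p^\times/\bmu$. They are free abelian groups of finite rank, on which the Galois group acts through $G_f$. An ideal $\mk c$ prime to $pNf$ acts on $V(\psi)$ by replacing $\mk a$ with $\mk c^{-1}\mk a$; the two ideals have the same reduction modulo $f$. In particular $[y]V(\psi)=V(y_*\psi)$ for $y\in(\OO_K/f)^\times$. For a character $\chi$ of $G_f$, put
\[
o_\chi(u)=\sum_{\mk c\in G_f}\chi(\mk c)^{-1}\ord_p(\sigma_{\mk c}u).
\]

Let $\ca I\subseteq\ZZ[G_f]$ be the ideal generated by the sums $\Sigma_Y=\sum[y]$, where $Y$ is a line of $\OO_K/f$ and $y$ runs over the invertible elements of $Y$.

\begin{Prop}\label{p:rel}
\begin{enumerate}
\item[(1)] $D\otimes\CC$ is the sum of the relevant characters, each occurring once.
\item[(2)] Let $\mk b$ be prime to $f$, and suppose that $u_D(\mk b)^{12n}\in\ca C\bmu$. Then there is $\Xi\in\ca I$ such that $\chi(\Xi)=n$ for every relevant $\chi$ that is ramified at all primes of $K$ dividing $f$.
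\end{enumerate}
\end{Prop}

\begin{proof}
Put $Z(\mk a,\psi;s)=\Nm\mk a^s\sum\psi(z)\Nm z^{-s}$, summed over the totally positive $z\in\mk a$ modulo $E_f$. By Lemma \ref{l:meas}(2),
\begin{equation}\label{e:ord}
\ord_pV(\psi)=12\sum_{d,j}n(d,j)\,Z(\mk n_{N/d}\mk a,\,j_*\psi;\,0).
\end{equation}

(1) A strong $p$-unit is determined, up to a root of unity, by the valuations of its conjugates. So $D\otimes\QQ$ embeds in $\QQ[G_f]$. Only relevant characters occur, since $p$ splits completely in $M$ and complex conjugations invert strong $p$-units. Let $\chi$ be relevant, of conductor $\mk g$, and take $\mk a=\OO_K$ and $\psi=\one_{1+\mk g}$. Then $Z(\mk c^{-1},\psi;s)$ is a fixed positive multiple of the partial zeta function of $\mk c$ modulo $\mk g$. By \eqref{e:ord}, $o_\chi(V(\psi))$ is a positive multiple of $\chi(\theta_\delta)L(\chi^{-1},0)$, where $L$ is the primitive $L$-function. Since $\chi$ is totally odd, $L(\chi^{-1},0)\ne0$ by the functional equation. So $\chi$ occurs.

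(2) Let $\mk d$ be an integral ideal composed of primes dividing $f$. Choose a totally positive $y_0\in\mk{da}$ that generates $\mk{da}/f\mk{da}$, and put
\[
\Pi_{\mk d}\psi=[y_0(\mk{da})^{-1}]\sum_{y\in(\OO_K/f)^\times}\psi(yy_0)[y]\in\ZZ[G_f].
\]
Sort the terms of $Z(\mk c^{-1}\mk a,\psi;s)$ by the $f$-part $\mk d$ of the ideal $z\mk c\mk a^{-1}$ and by the class of $z/y_0$ modulo $f$. For $\chi$ ramified at all primes dividing $f$, this gives
\begin{equation}\label{e:Z}
\sum_{\mk c\in G_f}\chi(\mk c)^{-1}Z(\mk c^{-1}\mk a,\psi;s)=L(\chi^{-1},s)\sum_{\mk d}\Nm\mk d^{-s}\chi(\Pi_{\mk d}\psi).
\end{equation}
If $\mk q^k\,\|\,f$ and $\mk q^k\mid\mk d$, then $y\mapsto\psi(yy_0)$ is invariant under $(\OO_K/\mk q^k)^\times$, so $\chi(\Pi_{\mk d}\psi)=0$. Hence only the divisors $\mk d$ of $f/f_0$ contribute. Let $\Pi\psi$ be the sum of the $\Pi_{\mk d}\psi$ over these. Then \eqref{e:ord} and \eqref{e:Z} give
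\begin{equation}\label{e:ochi}
o_\chi(V(\psi))=12\,L(\chi^{-1},0)\,\chi(\theta_\delta)\,\chi(\Pi\psi).
\end{equation}

For the point that defines $u_D(\mk b)$ we have $\Pi\psi=[\mk b]$. For $\psi=\one_{\{\lambda=r\}}$, the linear form $y\mapsto\lambda(yy_0)$ on $\OO_K/f$ is a multiple of a surjective one. Its fibres are therefore disjoint unions of lines, and $\Pi\psi\in\ca I$. Now write $u_D(\mk b)^{12n}$ as a root of unity times a product of values of $V$ on lines, and apply $o_\chi$. After cancelling the nonzero common factor in \eqref{e:ochi} and multiplying by $[\mk b]^{-1}$, we obtain $\Xi$.
\end{proof}

\subsection{The uniform exponent}

In this subsection ``integral'' means being an algebraic integer.

\begin{Lemma}\label{l:g}
Let $1\le c\le k$, and let $\xi$ be a primitive Dirichlet character modulo $q^c$. There is a function $g$ on $A=(\ZZ/q^k\ZZ)^2$ with the following properties. It vanishes on $qA$, has total sum zero and has the parity of $\xi$. Its sum over every line is integral. If $n\in\ZZ$ and $ng(1,0)$ is integral, then $q^{2k-c}\mid n$.
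\end{Lemma}

\begin{proof}
Lift the classes $a\in(\ZZ/q^c\ZZ)^\times$ to $\wt a\in\ZZ/q^k\ZZ$, compatibly with $a\mapsto-a$. Let $g_0$ take the value $\xi(a)$ at $(\wt a,0)$ and vanish elsewhere. Let $X$ be the set of additive characters of $A$ that factor through a form $z_1+bz_2$ with $q^c\mid b$. Define $g$ by its Fourier transform, $\widehat g=\one_X\widehat g_0$. It has the parity of $\xi$. Since $\xi$ is primitive, $\widehat g$ vanishes on the characters of order less than $q^c$, so the total sum is zero.

Let $\lambda$ be a surjective form. If it is a unit multiple of one of the forms $z_1+bz_2$ above, then $g$ and $g_0$ have the same sums over the fibres of $\lambda$. If not, no character in $X$ of order at least $q^c$ factors through $\lambda$, and the sums of $g$ over its fibres vanish.

The characters in $X$ of order $q^c$ contribute $q^{c-2k}\xi(z_1)$ to $g$. For $j>c$, the set of characters in $X$ of order $q^j$ is stable under multiplication by the characters of $A/qA$. So their contribution is the convolution of $g_0$ with a function supported on $qA$. Thus $g$ vanishes on $qA$.

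The sum of $g$ over $(1,0)+q^cA$ comes from the characters of order $q^c$ alone, and equals $q^{-c}$. Pairing \eqref{e:inv} with $g$, we find that $q^{2k-c}g(1,0)$ is integral and congruent to $1$ modulo $q$. This gives the last property.
\end{proof}

\begin{Lemma}\label{l:fields}
For every $f$ there are infinitely many $K$ in which all primes dividing $f$ are inert, and whose fundamental unit has norm $1$ and is congruent to $1$ modulo $f$.
\end{Lemma}

\begin{proof}
Put $F=4f$. Let $u>0$ run over a progression modulo $8f$ in which $u\equiv5\pmod8$ and $u$ is a nonresidue modulo each odd prime dividing $f$. Put $\Delta=u(1+F^2u)$. The two factors are prime to each other and to $2f$. The set of $u$ for which one of them is not squarefree has upper density at most $2\sum_{l\ge3}l^{-2}<1$ in the progression. So $\Delta$ is squarefree infinitely often.

In that case $K=\QQ(\sqrt\Delta)$ has discriminant $\Delta\equiv u\pmod{8f}$, and the primes dividing $f$ are inert. The element $\varepsilon=1+2F^2u+2F\sqrt\Delta$ has norm $1$, is congruent to $1$ modulo $f$, and is less than $4F\sqrt\Delta+1$. Every unit greater than $1$ exceeds $\sqrt\Delta-1$, so $\varepsilon$ is fundamental when $u$ is large.
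\end{proof}

By Dirichlet's theorem, each of these fields has infinitely many inert primes $p\equiv1\pmod f$.

\begin{proof}[Proof of Theorem \ref{t:main}(3)]
Take $K$ as in Lemma \ref{l:fields}, and suppose that $u_D(\mk b)^{12n}\in\ca C\bmu$. By part (2) of the theorem, it is enough to show that $e(f)\mid n$.

Since $E=E_f$, the group $(\OO_K/f)^\times$ injects into $G_f$. Let $c_1,c_2\in G_f$ be the two complex conjugations. Then $c_1c_2=[-1]$. Moreover $c_1\notin(\OO_K/f)^\times$, because there is no unit of norm $-1$.

Suppose that for each $q^k\,\|\,f$ we are given a function $g_q$ on $\OO_K/q^k$ that is supported on units, has total sum zero and has integral line sums. Suppose also that $g=\prod g_q$ is even. Extend $g$ from $(\OO_K/f)^\times$ to $G_f$ by $g(c_1y)=-g(y)$, and by zero elsewhere. Then $g$ is a linear combination of totally odd characters that are ramified at all primes dividing $f$. These are relevant, as $p\equiv1\pmod f$. So Proposition \ref{p:rel}(2) gives $ng(1)=g(\Xi)$ with $\Xi\in\ca I$. Multiplication by a unit sends lines to lines, so $g$ is integral on $\ca I$. Hence $ng(1)$ is integral.

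Fix $q^k\,\|\,f$. For each other prime power $l^i\,\|\,f$, take $g_l$ integer valued, with sum zero and $g_l(1)=1$. It can always be taken even, because $(\OO_K/l^i)^\times\ne\{\pm1\}$, and it can be taken odd if $l^i\ge3$. Identify $\OO_K/q^k$ with $(\ZZ/q^k\ZZ)^2$ so that $1=(1,0)$. As $q$ is inert, the function of Lemma \ref{l:g} is supported on units, and we take it as $g_q$. We conclude that $q^{2k-c}\mid n$ whenever $1\le c\le k$ and there is a primitive character modulo $q^c$, which must be even if $f/q^k\le2$. We apply this as follows.
\begin{itemize}
\item If $q\ge5$, or if $q=3$ and $f/3^k\ge3$, take $c=1$.
\item If $q=3$, $f/3^k\le2$ and $k\ge2$, take $c=2$.
\item If $q=2$, $k\ge2$ and $f\ne2^k$, take $c=2$.
\item If $f=2^k$ and $k\ge3$, take $c=3$.
\end{itemize}
In each case $q^{2k-c}$ is the $q$-part of $e(f)$.

The only other case with $q\mid e(f)$ is $f=4$. There let $g$ be $\frac12$ at $(\pm1,0)$, $-\frac12$ at $(\pm1,2)$, and zero elsewhere. A line contains none or two of these four points, so the line sums are integers. Hence $2\mid n$.
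\end{proof}

\subsection{Squarefree conductors}

Let $q\mid f$ be prime. Call a character $\xi$ of $(\OO_K/q)^\times$ \emph{generic} if it is nontrivial on $(\OO_K/\mk q)^\times$ for each $\mk q\mid q$, and nontrivial on $(\ZZ/q\ZZ)^\times$. Then $q$ is odd. Extend $\xi$ by zero, and put
\[
J(\xi)=\sum_{x\bmod q}\xi(1+x\sqrt{d_K}).
\]
Since the trace form is nondegenerate modulo $q$, every line of $\OO_K/q^k$ has an equation $\Tr(\alpha y)=2r$ with $\alpha\notin q\OO_K$.

\begin{Lemma}\label{l:jac}
Let $\xi$ be generic. Its sum over the line $\Tr(\alpha y)=2r$ of $\OO_K/q$ is $\xi(r/\alpha)J(\xi)$ if $\alpha$ and $r$ are invertible, and is zero otherwise. Moreover $J(\xi)J(\xi^{-1})=q$.
\end{Lemma}

\begin{proof}
In the invertible case, substitute $y=(r/\alpha)(1+x\sqrt{d_K})$. If $r=0$, the line is stable under $(\ZZ/q\ZZ)^\times$. If $\alpha\in\mk q$, it is stable under $(\OO_K/\mk q)^\times$. In both cases the sum vanishes. It follows that
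\[
\sum_y\xi(y)e^{2\pi i\Tr(y)/q}=J(\xi)\sum_{r\bmod q}\xi(r)e^{4\pi ir/q}.
\]
The two Gauss sums have absolute values $q$ and $\sqrt q$, so $|J(\xi)|^2=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sqfree}]
We saw in Section \ref{s:norm} that $\ca C\subseteq\ca D$ and that $f$ kills $D/C$. Fix $q\mid f$, and extend scalars to the unramified ring $W=\ZZ_q[\mu_{q^2-1}]$. The group $(\OO_K/q)^\times$ has order prime to $q$, so $C$ and $D$ split into eigenspaces $C_\xi\subseteq D_\xi$. By Lemma \ref{l:inv}, the lines modulo $f/q$ span all functions modulo $f/q$ over $W$. Thus $C\otimes W$ is spanned by the elements $V(\one_Y\cdot\psi')$, with $Y$ a line of $\mk a/q\mk a$ and $\psi'$ an arbitrary function modulo $f/q$.

Suppose first that $\xi$ is trivial on some $(\OO_K/\mk q)^\times$, and put $\mk q'=q\mk q^{-1}$. A function on $\mk a/q\mk a$ invariant under that group is a combination of indicator functions of sets $x+\mk q'\mk a$ and $(x+\mk q'\mk a)\cap\mk{qa}$. The first kind is a union of parallel lines of $\mk a/q\mk a$, and the second is such a union in $\mk{qa}/q\mk{qa}$. Hence $C_\xi=D_\xi$.

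Suppose now that $\xi$ is nontrivial on every $(\OO_K/\mk q)^\times$. Identify $\mk a/q\mk a$ with $\OO_K/q$. The projector $e_\xi$ kills the non-invertible points, and $e_\xi\one_{\{y\}}=\xi(y)e_\xi\one_{\{1\}}$. Therefore $C_\xi=\mk jD_\xi$, where $\mk j\subseteq W$ is generated by the sums of $\xi$ over lines. If $\xi$ is trivial on $(\ZZ/q\ZZ)^\times$, the line $\ZZ/q\ZZ$ has sum $q-1$, and $\mk j=W$. Otherwise $\xi$ is generic and $\mk j=(J(\xi))$.

As $W$ is unramified, Lemma \ref{l:jac} shows that one of $J(\xi)$, $J(\xi^{-1})$ is a unit and the other generates $qW$. By Proposition \ref{p:rel}(1), the rank of $D_\xi$ is the number of relevant characters restricting to $\xi$. This number is the same for $\xi^{-1}$. So $(D/C)\otimes W\simeq(W/qW)^{n_q/2}$.
\end{proof}

\subsection{The exponent for a given field}

\begin{proof}[Proof of Theorem \ref{t:field}(2)]
Let $\chi_0$ be the given character, and suppose that $u_D(\mk b)^{12n}\in\ca C\bmu$. Fix $q^k\,\|\,f$ and $q^m\,\|\,w$. We must show that $q^{k+m-1}\mid n$.

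The restriction $\xi$ of $\chi_0$ to $(\OO_K/q)^\times$ is generic. Let $W$ be the ring of integers of $\overline\QQ_q$. By Lemma \ref{l:jac}, we can embed $\overline\QQ$ in $\overline\QQ_q$ so that $J=J(\xi)$ is not a unit. Let $P=(1+q\ZZ_q)/(1+q^m\ZZ_q)$, and let $\langle\,\cdot\,\rangle:\ZZ_q^\times\to P$ be the projection. We have $\langle p\rangle=1$: indeed $\langle p\rangle^t=1$, and $q\nmid t$ if $P\ne1$. Define a ring homomorphism
\[
\rho:\ZZ[G_f]\to W[P],\qquad\rho(\mk c)=\chi_0(\mk c)\langle\Nm\mk c\rangle.
\]
Composing $\rho$ with a character of $P$ twists $\chi_0$ by a character that has $q$-power order, is unramified outside $q$ and is trivial on $p$. The result is relevant and ramified at all primes dividing $f$. So Proposition \ref{p:rel}(2) gives $n\in\rho(\ca I)$. By the Chinese remainder theorem, each generator of $\ca I$ is a multiple of the analogous sum $\Sigma_Y$ for a line $Y$ of $\OO_K/q^k$.

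Let $Y$ be the line $\Tr(\alpha y)=2r$, parametrized by $y=y_0+x\alpha^\sigma\sqrt{d_K}$. The derivative of $\Nm y$ with respect to $x$ is $-\Tr(\alpha y\sqrt{d_K})$. It is divisible by $q$ only if $\alpha y\equiv r\pmod q$, and for invertible $y$ this forces $r$ and $\alpha$ to be invertible. On every other invertible residue class of $Y$, Hensel's lemma shows that $\Nm y$ runs once through a class modulo $q$ in $\ZZ/q^k\ZZ$. Such a class contributes $q^{k-m}\xi(y)N_P$ to $\rho(\Sigma_Y)$, where $N_P$ is the sum of the elements of $P$. By Lemma \ref{l:jac}, $\rho(\Sigma_Y)$ is therefore zero or a unit times
\[
q^{k-m}\big((J-1)N_P+\vartheta\big),\qquad\text{where}\quad\vartheta=\sum_{x\in q\ZZ/q^m\ZZ}\langle1-d_Kx^2\rangle.
\]
Thus, for some $z\in W[P]$,
\begin{equation}\label{e:z}
n=q^{k-m}z\big((J-1)N_P+\vartheta\big).
\end{equation}

Taking augmentations gives $n=q^{k-1}J\aug(z)$. As $J$ is not a unit and $n\in\ZZ$, it is enough to show that $q^{m-1}$ divides $\aug(z)$. We may assume that $m\ge2$. The element $\vartheta$ is supported on the proper subgroup $P^q$. Pairing $x$ with $-x$ shows that every character value of $\vartheta$ is congruent to $1$ modulo $2$, so $\vartheta$ is invertible in $\overline\QQ_q[P]$. Let $z_1$ be the part of $z$ supported on a coset $aP^q\ne P^q$. On this coset \eqref{e:z} reads
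\[
z_1\vartheta=(1-J)\aug(z)\,aN_{P^q}.
\]
Since $N_{P^q}\vartheta=q^{m-1}N_{P^q}$, we get $z_1=(1-J)\aug(z)q^{1-m}aN_{P^q}$. Now $z_1\in W[P]$ and $1-J$ is a unit, so $q^{m-1}$ divides $\aug(z)$.

It remains to prove the last sentence of the theorem. There $t\le2$, so $\gcd(t,f/f_0)=1$. For the smallest prime $q\mid f$, let $\omega_q$ be a Dirichlet character modulo $q$ of order $q-1$. For the other primes $q\mid f$, which are at least $7$, let it have order $(q-1)/2$. Then $\omega=\prod\omega_q$ is odd and $\omega^2$ is primitive modulo $f_0$. The character $\omega\circ\Nm$ is totally odd, has conductor $f_0$, restricts to $\omega^2$, and takes the value $\omega(p^2)=1$ at $p$.
\end{proof}

\begin{Rem}\label{r:ex}
Take $K=\QQ(\sqrt2)$, $f=11$, $p=67$, $N=7$ and the standard divisor. For $\mk b$ prime to $11$, the element $u_D(\mk b)$ is Dasgupta's original invariant, and its twelfth power has order $11$ modulo $\ca C\bmu$.

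Varying $N$, $\mk n$ and the good divisor in $u_C$ does not repair (B). Let $\chi=\omega^3\circ\Nm$, with $\omega$ the Teichm\"uller character at $11$. By \eqref{e:line} and \eqref{e:Z}, every $u_C$ of conductor $11$ relative to $\OO_K$ satisfies $o_\chi(u_C)\in12L(\chi^{-1},0)\chi(\ca I)$. The ideal $\chi(\ca I)$ is generated by $J\equiv\sum_x(1-8x^2)^3\equiv0\pmod{11}$. On the other hand, $o_\chi(u_D(\mk b)^{12})=12L(\chi^{-1},0)\chi(\mk b)\chi(\theta_\delta)$, and $\chi(\theta_\delta)\equiv1-7^{-2}\not\equiv0\pmod{11}$.

In \cite{Ch10}, assertion (B) is deduced from the second formula of Theorem 10.1. That formula is a product indexed by $(f\mk b^{-1})/(\mk b^*)^{-1}$. For the lattices defined there and $f>1$, however, $f\mk b^{-1}$ is a proper sublattice of $(\mk b^*)^{-1}$, so the distribution relation does not apply.
\end{Rem}

\begin{Rem}
The factor $h(\mk b)$ in the definition of $\ca D$ is also needed. Let $f=q$ be an inert prime, and suppose that $K$ has no unit of norm $-1$. Then there is an unramified relevant character $\chi$, and $\chi(q\OO_K)=1$. The Euler factor at $q$ makes $o_\chi(u_D(\mk b)^{12})$ vanish for $\mk b$ prime to $q$. For the remaining ideals, $o_\chi(u_D(q\mk c)^{12})=\chi(\mk c)\,o_\chi(u_D(q\OO_K)^{12})\ne0$ and $h(q\mk c)=[E:E_q]$. Since $\ca C\subseteq\ca D$, the order of $u_D(q\OO_K)^{12}$ modulo $\ca C\bmu$ is divisible by $[E:E_q]$.
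\end{Rem}

\appendix
\section{Dasgupta's formula and the proof of Proposition \ref{p:alg}}\label{s:app}

Here $E=\langle\varepsilon\rangle$, with $\varepsilon>1$, is the group of totally positive units of $\OO_K$. By Lemma \ref{l:U}(3) we may assume that $\Gamma=E$.

Suppose first that $\mk n=\mk l$ has prime norm $l\ge5$. Every smoothing is then a multiple of $\kappa=1-l\one_{\mk l}$. So $\Phi$ is a linear combination of orbit sums, under $\Lambda=E\times p^\ZZ$, of functions $\kappa\one_{x+\mk a}$ with $\mk a$ an $\OO_K$-ideal. By Lemma \ref{l:U}(2), we may assume that $\Phi$ is the orbit sum of
\[
\Phi_0=\kappa\one_{1+\mk{gb}^{-1}},
\]
where $\mk g$ and $\mk b$ are coprime integral ideals prime to $pl$. The stabilizer $\Lambda_0$ of $\Phi_0$ consists of the elements of $\Lambda$ congruent to $1$ modulo $\mk g$. It is generated by elements $\varepsilon^h$ and $\pi=p^e\varepsilon^a$, where $e$ is the order of $p$ in the narrow ray class group $G_{\mk g}$.

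Let $Q$ be the cone spanned by $1$ and $\varepsilon$, including its first edge only, and let $\ca F=\bigcup_{0\le i<h}\varepsilon^iQ$. Write $\nu_X=\frac1{12}\nu(\Phi_0,\one_X)$. Dasgupta's invariant \cite[Definition 3.18]{Das} is
\[
u(\mk b)=\prod_{\eta\in\langle\varepsilon^h\rangle}\eta^{\nu_{\eta\ca F\cap\pi^{-1}\ca F}(\OO_p)}\cdot\pi^{\nu_{\ca F}(\OO_p)}\mint_{\OO_p\setminus\pi\OO_p}z\,d\nu_{\ca F}(z).
\]
The goodness conditions of \cite{Das} hold because all the cones are spanned by units.

\begin{Lemma}\label{l:das}
One has $u(\mk b)^{12}=U(\Phi,E)$.
\end{Lemma}

\begin{proof}
For $y\in\Lambda/\Lambda_0$, consider the measure $\nu(\Phi_0(y\,\cdot),\one_Q)$. Let $m(y)$ be the mass that it gives to $\OO_p$, and let $I(y)$ be the multiplicative integral of $z$ over $\OO_p^\times$. Then $U(\Phi,E)=\prod_yp^{m(y)}I(y)$.

The elements $y=\varepsilon^ip^j$, with $0\le i<h$ and $0\le j<e$, represent $\Lambda/\Lambda_0$. In $u(\mk b)^{12}$, the cone $\varepsilon^iQ$ and the shell $p^j\OO_p^\times$ contribute $y^{m(y)-m(py)}I(y)$ to the integral. So it remains to compare the powers of $p$ and of $\varepsilon$. Put $M_j=\sum_im(\varepsilon^ip^j)$, so that $M_e=M_0$. The exponent of $p$ is
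\[
eM_0+\sum_{j=0}^{e-1}j(M_j-M_{j+1})=\sum_{j=0}^{e-1}M_j,
\]
as required. Put $m_i=m(\varepsilon^i)$. This has period $h$ in $i$, and $m(\varepsilon^ip^e)=m_{i-a}$. The three factors of $u(\mk b)^{12}$ give $\varepsilon$ the exponent
\[
\sum_{i=0}^{h-1}\Big(h\Big\lfloor\frac{i-a}h\Big\rfloor m_{i-a}+a\,m_{i-a}+i(m_i-m_{i-a})\Big).
\]
This is zero, because $i-a-h\lfloor(i-a)/h\rfloor$ is the least nonnegative residue of $i-a$ modulo $h$.
\end{proof}

We now work in $K_p^\times\otimes\QQ$. By Lemmas \ref{l:das} and \ref{l:U}(2), $\mk b\mapsto u(\mk b)$ is a function on $G_{\mk g}/\langle p\rangle$ that is inverted by both complex conjugations. Replacing $\Phi$ by its dilate under an id\`ele multiplies $\mk b$ by the class of that id\`ele. If $G_{\mk g}$ has no relevant character, it follows that $u(\mk b)$ is trivial, and there is nothing to prove.

Otherwise, let $H\subset M$ be the largest CM subfield of the narrow ray class field modulo $\mk g$ in which $p\OO_K$ splits completely. The theorem of Dasgupta and Kakde \cite[Theorem 1.6]{DK} applies when $p$ is odd and $H\cap K(\mu_{p^\infty})$ is totally real. The second condition holds because $p$ is unramified in $H$. The theorem identifies $u(\mk b)$, up to a root of unity, with a conjugate of the Brumer--Stark unit. We need only the consequence that
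\begin{equation}\label{e:DK}
u(\mk b)=\sigma_{\mk b}(u)\quad\text{for all }\mk b,\quad\text{with }u\in(\ca U\cap H)\otimes\QQ.
\end{equation}
This proves Proposition \ref{p:alg} for $\mk n=\mk l$.

In \cite{DHS} the theorem is stated with the further hypothesis that the set of omitted primes contains an unramified prime $\mk q$ whose Frobenius is the complex conjugation of $H$. That version also gives \eqref{e:DK}. Indeed, omitting such a $\mk q$ replaces $u(\mk b)$ by $u(\mk b)/u(\mk{bq}^{-1})$. This equals $u(\mk b)^2$, because every relevant character takes the value $-1$ at $\mk q$.

Finally let $\mk n$ be arbitrary, and let $a\in\Ad^\times$ be as in the proposition. By Chebotarev's theorem there are infinitely many primes $\mk l=(\alpha)$, of prime norm $l$, with $\alpha\gg0$ and $\alpha$ congruent to $1$ modulo any given integer. Choose one for which $l\ge5$ is prime to $pNd_K$, to $a$ and to the cosets occurring in $\Phi$, and for which $\one_{\mk l}\Phi=\Phi(\alpha^{-1}\,\cdot)$. Then $(1-l\one_{\mk l})\Phi$ is a test function both for $\mk n$ and for $\mk l$. By Lemma \ref{l:U}(2),
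\[
U\big((1-l\one_{\mk l})\Phi,E\big)=U(\Phi,E)^{1-l},
\]
and the same holds for $\Phi(a\,\cdot)$. The proposition is known for the left-hand side, so it holds for $\Phi$.\qed

\end{document}
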